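\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\MM}{\mathcal M}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title[The constants in Minkowski's reduction theory]{The constants in Minkowski's reduction theory, and the number of facets of the reduction domain for $\GL_n(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth of the constants in Minkowski's reduction theory of positive definite quadratic forms. We prove that the $k$-th vector of a reduced basis exceeds the $k$-th successive minimum by a factor $O(k)$, and that this order is attained. This replaces the exponential bound of van der Waerden and disproves a conjecture of Sch\"urmann. We then show that the best constant in Minkowski's fundamental inequality in $n$ variables is $n^{n+o(n)}$, and deduce that the reduction domain has $\exp\left((\frac12+o(1))\,n^2\log n\right)$ facets. The upper bounds rest on a sieve which produces short vectors that are primitive modulo a given sublattice.
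\end{abstract}

\maketitle

\section{Introduction}

Minkowski's reduction theory \cite{Minkowski} asserts that certain quantities attached to reduced quadratic forms are bounded in terms of the number of variables. This paper finds their rates of growth. We state the results first, and then explain the sieve from which they follow.

\subsection{Reduced forms}
A positive definite real quadratic form $Q=(Q_{ij})$ in $n$ variables is \emph{reduced} if, for every $1\le k\le n$,
\begin{equation}\label{eq:reduced}
Q(x)\ \ge\ Q_{kk}\qquad\hbox{for all } x\in\Z^n \hbox{ such that } \gcd(x_k,\ldots,x_n)=1\ .
\end{equation}
A basis $e_1,\ldots,e_n$ of a Euclidean lattice $L$ is reduced if its Gram matrix is. This means that each $e_k$ is as short as possible, subject to $e_1,\ldots,e_k$ being part of a basis. Every lattice has a reduced basis, obtained by choosing its vectors one at a time.

The successive minimum $\lambda_k$ of $L$ is the least radius of a closed ball about the origin which contains $k$ linearly independent vectors of $L$. A reduced basis satisfies $|e_k|\ge\lambda_k$. Bounds in the opposite direction are the quantitative core of the theory.

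\subsection{Comparison with the successive minima}
Let
\[ \alpha_k=\sup\ \frac{|e_k|^2}{\lambda_k^2}\ , \]
where the supremum is over all reduced bases of all lattices of rank at least $k$.

\begin{example}\label{ex:cube}
Let $k\ge4$ and $L=\Z^k+\Z(\frac12,\ldots,\frac12)$. All its successive minima equal $1$. The first $k-1$ coordinate vectors, followed by $(\frac12,\ldots,\frac12)$, form a reduced basis. Hence $\alpha_k\ge k/4$.
\end{example}

Exponential upper bounds for $\alpha_k$ are due to Mahler \cite{Mahler} and Weyl \cite{Weyl}. Van der Waerden \cite{vdW} proved that
\begin{equation}\label{eq:vdW}
\alpha_k\ \le\ (5/4)^{k-4}\qquad\hbox{for } k\ge4\ .
\end{equation}
Sch\"urmann \cite{Schurmann} conjectured that example \ref{ex:cube} is the worst case, so that $\alpha_k=k/4$ for all $k\ge4$. This follows from \eqref{eq:vdW} for $k=4,5$, and Regavim \cite{Regavim} proved it for $k=6,7$. To our knowledge, no subexponential bound was known.

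\begin{thm}\label{thm:lengths}
There are absolute constants $c,C>0$ such that, for all $k\ge1$,
\[ c\,k^2\ \le\ \alpha_k\ \le\ C\,k^2\ . \]
The lower bound already holds for lattices of rank $k$. In particular, Sch\"urmann's conjecture is false for all sufficiently large $k$.
\end{thm}

For bases reduced in the sense of Korkine and Zolotareff, the corresponding ratio is at most $(k+3)/4$ by a theorem of Lagarias, Lenstra and Schnorr \cite{LLS}. The two notions of reduction therefore both lose a polynomial factor, but with different exponents.

\subsection{The fundamental inequality}
Minkowski's fundamental inequality states that
\[ \Delta_n=\sup_{Q\ \mathrm{reduced}}\ \frac{Q_{11}Q_{22}\cdots Q_{nn}}{\det Q} \]
is finite. The classical estimate, due to Remak \cite{Remak} (see also \cite{vdW}), is
\begin{equation}\label{eq:Remak}
\Delta_n\ \le\ \gamma_n^n\,(5/4)^{(n-3)(n-4)/2}\qquad\hbox{for } n\ge4\ ,
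\end{equation}
where $\gamma_n\le n$ is Hermite's constant. Its logarithm is quadratic in $n$.

\begin{thm}\label{thm:fundamental}
As $n\to\infty$, one has
\[ n\log n-O(n)\ \le\ \log\Delta_n\ \le\ n\log n+O\big(n\sqrt{\log n}\,\big)\ . \]
\end{thm}

Theorem \ref{thm:lengths} alone would give $3$ for the coefficient of $n\log n$. The correct coefficient requires a second application of our sieve, together with a bound of Regev and Stephens-Davidowitz \cite{RS} for covering radii.

\subsection{The reduction domain}
Let $n\ge2$, and let $\MM_n$ be the closure of the set of reduced forms in the space of symmetric matrices. Minkowski proved two finiteness theorems about it \cite{Minkowski,vdW}. The first says that $\MM_n$ is a polyhedral cone with non-empty interior, cut out by finitely many of the inequalities \eqref{eq:reduced}. Let $F_n$ be the number of its facets. The second says that only finitely many elements of $\GL_n(\Z)$ carry some reduced form to a reduced form. Let $H_n$ be the largest absolute value of an entry of such an element.

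The facets have been worked out for $n\le7$; see Tammela \cite{Tammela} and the account in \cite{Schurmann}. We are not aware of an earlier determination of the growth of either $F_n$ or $H_n$.

\begin{thm}\label{thm:domain}
As $n\to\infty$, one has
\begin{align*}
(i).\qquad & \tfrac12\,n\log n-O(n)\ \le\ \log H_n\ \le\ \tfrac12\,n\log n+O\big(n\sqrt{\log n}\,\big)\ ,\\
(ii).\qquad & \tfrac12\,n^2\log n-O(n^2)\ \le\ \log F_n\ \le\ \tfrac12\,n^2\log n+O\big(n^2\sqrt{\log n}\,\big)\ .
\end{align*}
\end{thm}

To obtain a fundamental domain for $\GL_n(\Z)$ one adds the sign conditions $Q_{i,i+1}\ge0$. The cone $\MM_n$ is the union of $2^{n-1}$ images of this domain under sign changes. The domain thus has between $2^{1-n}F_n$ and $F_n+n$ facets, and $(ii)$ holds for it as well.

\subsection{Primitive vectors}
The classical way to bound $e_k$ is to take a short vector outside the span of $e_1,\ldots,e_{k-1}$, divide it in the quotient lattice until it becomes primitive, and lift the result. The cost of lifting depends on the preceding basis vectors, and the losses compound.

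Our starting point is that a primitive sublattice $\Lambda\subset L$ of rank $k$ keeps its rank modulo every prime $p$. If $i$ is somewhat smaller than $k$, a random short vector of $\Lambda$ is therefore unlikely to lie in the span of $e_1,\ldots,e_{i-1}$ modulo $p$. A sieve deals with all primes together, and bounds $e_i$ in terms of $\Lambda$ only. The classical argument is then needed for just the last few steps.

\subsection{Plan}
In \S\ref{sect:bases} we recall the classical estimates and use them to count exceptional primes. The sieve is in \S\ref{sect:sieve}. Theorem \ref{thm:lengths} is proved in \S\ref{sect:lengths}, and the upper bound of theorem \ref{thm:fundamental} in \S\ref{sect:fundamental}. In \S\ref{sect:domain} we prove theorem \ref{thm:domain} and the lower bound of theorem \ref{thm:fundamental}. All implied constants are absolute.

\section{Reduced bases}\label{sect:bases}

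\subsection{Notation}
We write $\det L$ for the covolume of a lattice $L$ in its real span, and $\mu(L)$ for its covering radius there. A sublattice $N\subset L$ is \emph{primitive} if $L/N$ is torsion-free. In this case $N/pN\to L/pL$ is injective for every prime $p$. We identify $L/N$ with the projection of $L$ orthogonally to $N$. Approximating a point first in $L/N$ and then in $N$ gives
\begin{equation}\label{eq:mu}
\mu(L)^2\ \le\ \mu(N)^2+\mu(L/N)^2\ .
\end{equation}
Let $\kappa_d$ be the volume of the unit ball in $\R^d$, so that $\kappa_d^{1/d}\asymp d^{-1/2}$. A lattice $N$ of rank $d$ satisfies
\begin{equation}\label{eq:standard}
\lambda_1(N)\cdots\lambda_d(N)\le d^{d/2}\det N\qquad\hbox{and}\qquad \det N\le\kappa_d\,\mu(N)^d\ .
\end{equation}
The first inequality follows from Minkowski's second theorem, and the second from comparing volumes.

Let $M\subset L$ be primitive. We say that $v\in L$ is \emph{primitive modulo $M$} if $v\notin M+pL$ for every prime $p$.

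Unless stated otherwise, $e_1,\ldots,e_n$ is a reduced basis of $L$, and
\[ a_j=|e_j|\ ,\qquad L_j=\Z e_1+\cdots+\Z e_j\ ,\qquad S_j=a_1^2+\cdots+a_j^2\ , \]
with $S_j=0$ for $j\le0$. Thus $e_k$ is a shortest vector which is primitive modulo $L_{k-1}$. It follows that $a_1\le\cdots\le a_n$ and $\lambda_k\le a_k$. By \eqref{eq:mu} and induction,
\begin{equation}\label{eq:muLj}
\mu(L_j)^2\ \le\ S_j/4\ .
\end{equation}

\subsection{The classical estimates}
The next lemma is essentially the argument behind \eqref{eq:vdW}.

\begin{lem}\label{lem:classical}
Let $1\le k\le n$.
\begin{enumerate}
\item[(i)] Every $u\in L\setminus L_{k-1}$ satisfies $a_k^2\le|u|^2+S_{k-1}/4$.
\item[(ii)] For every $r\ge1$, one has $a_k^2\le(5/4)^r(\lambda_k^2+S_{k-r})$.
\item[(iii)] One has $a_k^2\le(5/4)^k\lambda_k^2$ and $S_k\le4\,(5/4)^k\lambda_k^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The image of $u$ in $L/L_{k-1}$ is a positive integer multiple of a primitive vector, which has length at most $|u|$. The latter lifts to a vector of squared length at most $|u|^2+\mu(L_{k-1})^2$. Now (i) follows from \eqref{eq:muLj}.

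Put $B_j=S_j+4\lambda_k^2$. For $1\le j\le k$ there is a vector of length at most $\lambda_k$ outside $L_{j-1}$, so (i) gives $a_j^2\le B_{j-1}/4$. Hence $B_j\le\frac54B_{j-1}$ for all $j\le k$, and $a_k^2\le\frac14(5/4)^{r-1}B_{k-r}$. This proves (ii). For (iii), take $r=k$, and use $S_k\le B_k\le(5/4)^kB_0$.
\end{proof}

\subsection{Exceptional primes}
Although these bounds are exponential, an integer of exponential size has few prime factors.

\begin{lem}\label{lem:primes}
Let $x_1,\ldots,x_t\in L$ have length at most $a_i$ and be linearly independent in $L/L_{i-1}$. Put $d=i-1+t$. There are at most $d^2$ primes $p$ such that $x_1,\ldots,x_t$ are linearly dependent in the $\F_p$-vector space $L/(L_{i-1}+pL)$.
\end{lem}

\begin{proof}
Let $N$ be the lattice with basis $e_1,\ldots,e_{i-1},x_1,\ldots,x_t$, and let $N'$ be the intersection of $L$ with its real span. The primes in question are the prime divisors of $[N':N]$. Hadamard's inequality gives $\det N\le a_1\cdots a_d$. Since $\lambda_j(L)\le\lambda_j(N')$, lemma \ref{lem:classical} (iii) and \eqref{eq:standard} imply
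\[ [N':N]\ \le\ (5/4)^{d^2/2}\,\frac{\lambda_1(N')\cdots\lambda_d(N')}{\det N'}\ \le\ (5/4)^{d^2/2}\,d^{d/2}\ \le\ 2^{d^2}\ .\qedhere \]
\end{proof}

\section{A sieve for primitive vectors}\label{sect:sieve}

\subsection{Spread vectors}
Throughout this section, $s\ge5$ and $T\ge2$ are integers. For a prime $p$, put
\[ \theta_p=\frac{\lceil T/p\rceil}{T}\ . \]
This is the largest proportion of $T$ consecutive integers which can lie in one residue class modulo $p$. If $p>T$ then $\theta_p=1/T$. If $p\le T$ then
\begin{equation}\label{eq:theta}
\theta_p\ \le\ \frac{2}{p+1}\ .
\end{equation}
Indeed, let $j=\lceil T/p\rceil$. If $j=1$ then $T=p$, and if $j\ge2$ then $T\ge(j-1)p+1\ge j(p+1)/2$.

\begin{defn}
A random vector $v$ with values in a lattice $\Lambda$ is \emph{$(s,T)$-spread} if, for every prime $p$ and every subspace $W\subset\Lambda/p\Lambda$ of codimension at least $s$,
\[ \Prob\,(v \bmod p\Lambda\in W)\ \le\ \theta_p^s+T^{-s}\ . \]
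\end{defn}

These bounds cannot be summed over all primes. We treat the large primes separately by eliminating variables, in the manner of Ekedahl's sieve \cite{Ekedahl}.

\begin{prop}\label{prop:sieve}
Let $\Lambda\subset L$ be a primitive sublattice of rank $k$, where $T^s\ge4k^2$. Suppose that $\Lambda$ contains $k$ linearly independent vectors of length at most $\rho$, and carries an $(s,T)$-spread random vector whose length is always at most $R$. Then
\[ a_i\ \le\ R+sT\rho\qquad\hbox{for all } 1\le i\le k+1-2s\ . \]
\end{prop}

\begin{proof}
Suppose that $a_i>R+sT\rho$ for such an $i$. Note that $k\ge10$. For a prime $p$ write $V_p=L/(L_{i-1}+pL)$. Choose $w_1,\ldots,w_s\in\Lambda$ of length at most $\rho$ which are linearly independent in $L/L_{i-1}$. Let $P_0$ be the set of primes $p$ for which they are dependent in $V_p$. By lemma \ref{lem:primes}, it has at most $k^2$ elements. Fix a prime $p_0>T$ outside $P_0$, and put
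\[ P=P_0\cup\{p_0\}\cup\{p:\ p\le T\}\ . \]

Let $W_p\subset\Lambda/p\Lambda$ be the inverse image of the span of $w_1,\ldots,w_s$ in $V_p$. Since $\Lambda/p\Lambda$ injects into $L/pL$, the dimension of $W_p$ is at most $i-1+s\le k-s$. By \eqref{eq:theta}, the probability that our random vector lies in $W_p$ for some $p\in P$ is at most
\[ \sum_{p}\Big(\frac2{p+1}\Big)^5+T^{1-s}+\frac{2(k^2+1)}{T^s}\ \le\ \Big(\frac23\Big)^5+\big(\zeta(5)-1\big)+\frac1{16}+\frac{101}{200}\ <\ 1\ . \]
Hence there is a $v\in\Lambda$ with $|v|\le R$ whose image in $V_p$ lies outside the span of $w_1,\ldots,w_s$, for all $p\in P$.

The vectors $v,w_1,\ldots,w_s$ are independent in $V_{p_0}$, and therefore in $L/L_{i-1}$. By lemma \ref{lem:primes} again, the set $P_1$ of primes $p$ for which they are dependent in $V_p$ has at most $k^2$ elements. Now consider the vectors
\[ v_t=v+t_1w_1+\cdots+t_sw_s\ ,\qquad t\in\{0,\ldots,T-1\}^s\ . \]
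Each is shorter than $e_i$, so it is not primitive modulo $L_{i-1}$, and vanishes in some $V_p$. This prime lies in $P_1$, and by the choice of $v$ it does not lie in $P$. In particular $p>T$, and $w_1,\ldots,w_s$ are independent in $V_p$. It follows that $p$ determines $t$. We obtain $T^s\le k^2$, which is a contradiction.
\end{proof}

\subsection{Spread vectors from a flag}
The first construction is a randomised form of the nearest plane procedure, as in \cite{Babai,Klein}.

\begin{lem}\label{lem:flag}
Suppose that $\Lambda$ has rank $k$ and contains linearly independent vectors $u_1,\ldots,u_k$ of length at most $\rho$. Then it carries an $(s,T)$-spread random vector of length at most $\frac12T\sqrt k\,\rho$.
\end{lem}

\begin{proof}
Choose a basis $b_1,\ldots,b_k$ of $\Lambda$ such that $b_1,\ldots,b_j$ and $u_1,\ldots,u_j$ have the same real span for all $j$. Its Gram--Schmidt vectors satisfy $|b_j^*|\le|u_j|\le\rho$. The coefficient of $b_j^*$ in $v=\sum x_jb_j$ is $x_j+y_j$, where $y_j$ depends only on $x_{j+1},\ldots,x_k$. Choose $x_k,\ldots,x_1$ in this order, taking $x_j$ uniformly among the $T$ integers such that $-T/2<x_j+y_j\le T/2$. Then $|v|\le\frac12T\sqrt k\,\rho$.

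A subspace $W$ of codimension at least $s$ satisfies $s$ linear equations in echelon form. For $s$ distinct indices $j$, they express $x_j$ modulo $p$ in terms of $x_{j+1},\ldots,x_k$. Given the earlier choices, each holds with probability at most $\theta_p$. So $v$ lies in $W$ with probability at most $\theta_p^s$.
\end{proof}

\begin{cor}\label{cor:minima}
Let $k\le n$ and $T^s\ge4k^2$. Then $a_i\le T\big(\frac12\sqrt k+s\big)\lambda_k$ for all $1\le i\le k+1-2s$.
\end{cor}

\begin{proof}
Apply proposition \ref{prop:sieve} and lemma \ref{lem:flag} to the primitive sublattice of rank $k$ containing $k$ independent vectors of length at most $\lambda_k$.
\end{proof}

\subsection{Spread vectors from carries}
The second construction depends only on the covering radius. Let $E$ be the real span of $\Lambda$. Choose a Borel map $\pi:E\to\Lambda$ which sends each point to a nearest lattice point, and which commutes with translations by $\Lambda$. The \emph{carry}
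\[ c(x,y)=\pi(x+y)-\pi(x)-\pi(y)\ \in\ \Lambda \]
depends only on the classes of $x,y$ in $E/\Lambda$, and has length at most $3\mu(\Lambda)$. We regard it as a random vector, with $x,y$ independent and uniform in $E/\Lambda$.

The proof below is the majority argument used to analyse the linearity test of Blum, Luby and Rubinfeld \cite{BLR}. For its connection with carries, see \cite{DSS}.

\begin{lem}\label{lem:carry}
For every prime $p$ and every non-zero homomorphism $\chi:\Lambda\to\F_p$, one has $\Prob\,(\chi(c)\ne0)\ge1/6$. In particular, $\Lambda$ is generated by vectors of length at most $3\mu(\Lambda)$.
\end{lem}

\begin{proof}
Suppose that the probability is less than $1/6$. For $x\in E$, consider the function $D_x(y)=\chi\big(\pi(x+y)-\pi(y)\big)$ on $E/\Lambda$. It satisfies
\[ D_x(y)-D_x(z)=\chi\big(c(x+z,y)\big)-\chi\big(c(x+y,z)\big)\ . \]
For fixed $x$ and independent uniform $y,z$, the right-hand side vanishes with probability greater than $2/3$. So $D_x$ takes some value $g(x)$ on a set of measure greater than $2/3$. Three such sets always meet, so the identity
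\[ D_{x+x'}(y)=D_x(x'+y)+D_{x'}(y) \]
shows that $g:E\to\F_p$ is a homomorphism. Since $E$ is divisible, $g=0$. But $g=\chi$ on $\Lambda$, a contradiction. Finally, the carries lie in no subgroup of prime index, and so they generate $\Lambda$.
\end{proof}

\begin{cor}\label{cor:covering}
Let $\Lambda\subset L$ be primitive of rank $k$, where $T^s\ge4k^2$, and put $J=\lceil6\log(sT^s)\rceil$. Then
\[ a_i\ \le\ 3sT(J+1)\,\mu(\Lambda)\qquad\hbox{for all } 1\le i\le k+1-2s\ . \]
\end{cor}

\begin{proof}
Take independent carries $c_1,\ldots,c_{sJ}$ and independent uniform $t_1,\ldots,t_{sJ}\in\{0,\ldots,T-1\}$. We claim that $v=\sum t_jc_j$ is $(s,T)$-spread. The corollary then follows from proposition \ref{prop:sieve}, with $R=3sJT\mu(\Lambda)$ and $\rho=3\mu(\Lambda)$.

Let $W\subset\Lambda/p\Lambda$ have codimension at least $s$, and reveal the carries in $s$ groups of size $J$. As long as their span in $(\Lambda/p\Lambda)/W$ has dimension less than $s$, it is contained in a hyperplane. By lemma \ref{lem:carry}, the next group fails to enlarge it with probability at most $(5/6)^J$. So, except with probability at most $s(5/6)^J\le T^{-s}$, some $s$ of the carries are independent modulo $W$. In that case, fix the carries and all the other coefficients $t_j$. The condition $v\in W$ determines the remaining $s$ coefficients modulo $p$, and so has probability at most $\theta_p^s$.
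\end{proof}

\section{Lengths of reduced vectors}\label{sect:lengths}

In this section we prove theorem \ref{thm:lengths}. Since $1\le\alpha_k\le(5/4)^k$, it is enough to treat large $k$.

\subsection{The upper bound}
We apply corollary \ref{cor:minima} twice. First take $T=2$ and $s=s_1=\lceil\log_2(4k^2)\rceil$. This gives
\begin{equation}\label{eq:bulk}
a_i\ \le\ (\sqrt k+2s_1)\,\lambda_k\qquad\hbox{for } i\le k+1-2s_1\ .
\end{equation}
Next take $s=5$ and $T=\lceil(4k^2)^{1/5}\rceil$. This gives $a_i^2=O(k^{9/5})\,\lambda_k^2$ for $i\le k-9$. Use the second estimate for the $O(\log k)$ indices $i\le k-9$ not covered by the first. Then
\[ S_{k-9}\ =\ O\big(k^2+k^{9/5}\log k\big)\,\lambda_k^2\ =\ O(k^2)\,\lambda_k^2\ . \]
Lemma \ref{lem:classical} (ii) with $r=9$ yields $a_k^2=O(k^2)\,\lambda_k^2$, as required.

\subsection{A sparse hyperplane section}
For the lower bound we make both of the losses in this argument occur. A positive proportion of the basis vectors will have length of order $\sqrt k\,\lambda_k$, and the covering radius of $L_{k-1}$ will be larger by a further factor of order $\sqrt k$. We use two results on random matrices, in which the entries are independent and uniform in the set indicated.
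\begin{enumerate}
\item (Nguyen and Wood \cite{NW}). An $m\times(m+1)$ matrix with entries in $\{0,1\}$ defines a surjection $\Z^{m+1}\to\Z^m$ with probability tending to $\prod_{j\ge2}\zeta(j)^{-1}>0$.
\item (Tao and Vu \cite{TV}). An $m\times m$ matrix with entries in $\{\pm1\}$ has determinant at least $\sqrt{m!}\,e^{-o(m)}$ in absolute value, with probability tending to $1$.
\end{enumerate}

\begin{lem}\label{lem:sparse}
There is a constant $c_0>0$ with the following property. For all large $m$, there exist $y_1,\ldots,y_m\in\{0,1\}^{m+1}$ and $\xi\in\frac12\Z^{m+1}$ such that $y_1,\ldots,y_m,2\xi$ is a basis of $\Z^{m+1}$, and the distance from $\xi$ to $Y=\sum\Z y_j$ is at least $c_0m$.
\end{lem}

\begin{proof}
Take a random sign matrix of size $m+1$, normalise its first row and column to $+1$, and subtract the first row from the others. This shows that its determinant is, up to sign, $2^m$ times that of a random $m\times m$ matrix with entries in $\{0,1\}$. By (1) and (2), we may therefore choose $y_1,\ldots,y_m\in\{0,1\}^{m+1}$ which span a primitive sublattice $Y$ of rank $m$ with $(\det Y)^{1/m}\gg\sqrt m$. Here we used that $\det Y$ is at least the absolute value of any maximal minor. By \eqref{eq:standard}, $\mu(Y)\gg m$.

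Complete the $y_j$ to a basis of $\Z^{m+1}$ by a vector $w$. For $y\in Y$, the projections of the points $(w+y)/2$ to the real span of $Y$ form a coset of $\frac12Y$. One of them lies within $\mu(Y)/2$ of a point at distance $\mu(Y)$ from $Y$. The corresponding $\xi=(w+y)/2$ has distance at least $\mu(Y)/2$ from $Y$.
\end{proof}

We shall use a binary code to force the reduction process to choose the $y_j$. The \emph{weight} of an integer vector is the number of its odd coordinates.

\begin{lem}\label{lem:code}
Let $h=512(m+1)$. There exist $b_1,\ldots,b_m\in\{0,1\}^h$, each of weight between $7h/32$ and $9h/32$, such that any sum of two or more distinct $b_j$ has weight at least $11h/32$.
\end{lem}

\begin{proof}
Let the entries be independent and equal to $1$ with probability $1/4$. A sum of $t\ge1$ distinct $b_j$ has expected weight $\frac12(1-2^{-t})h$. This is $h/4$ if $t=1$, and at least $3h/8$ otherwise. By Hoeffding's inequality, the weight differs from its mean by more than $h/32$ with probability at most $2e^{-h/512}$. There are fewer than $2^m$ sums, and $2^{m+1}e^{-(m+1)}<1$.
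\end{proof}

\subsection{The lower bound}
Let $k$ be large, and let $m$ be the largest integer with $2561(m+1)\le k$. Put $h=512(m+1)$ and $h'=k-h-(m+1)$, so that $h'\ge4h$. Inside $\R^k=\R^h\oplus\R^{h'}\oplus\R^{m+1}$ consider
\[ N=2\Z^h\oplus2\Z^{h'}\oplus0\ ,\qquad g_j=(b_j,\,0,\,y_j)\ ,\qquad z=\big(0,\ (\tfrac12,\ldots,\tfrac12),\ \xi\big)\ . \]
Renumber so that $|g_1|\le\cdots\le|g_m|$. The $g_j$ have entries in $\{0,1\}$, and
\begin{equation}\label{eq:gj}
4\ \le\ \frac{7h}{32}\ \le\ |g_j|^2\ \le\ \frac{9h}{32}+m+1\ <\ \frac{11h}{32}\ .
\end{equation}
Define a lattice of rank $k$ by
\[ L=N\oplus\Z g_1\oplus\cdots\oplus\Z g_m\oplus\Z z\ . \]
Since $y_1,\ldots,y_m,2\xi$ is a basis of $\Z^{m+1}$, we have
\begin{equation}\label{eq:2Z}
2\Z^k\ =\ N\oplus2\Z g_1\oplus\cdots\oplus2\Z g_m\oplus4\Z z\ \subset\ N+2L\ .
\end{equation}
In particular $\lambda_k(L)\le2$.

\begin{prop}
The standard basis of $N$, followed by $g_1,\ldots,g_m$, followed by a shortest vector of $z+N+\sum\Z g_j$, is a reduced basis of $L$.
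\end{prop}

\begin{proof}
Let $x=f+\sum x_jg_j+tz\in L$, where $f\in N$. If $4\nmid t$, every coordinate of $x$ in $\R^{h'}$ has absolute value at least $1/2$, so $|x|^2\ge h$. If $4\mid t$, then $x$ is congruent modulo $2\Z^k$ to the sum of those $g_j$ for which $x_j$ is odd, and $|x|^2$ is at least the weight of this sum. By lemma \ref{lem:code}, one of the following holds:
\[ \hbox{(a)}\ \ x\in2\Z^k\ ;\qquad \hbox{(b)}\ \ x\in g_l+2\Z^k\hbox{ and }|x|\ge|g_l|\hbox{ for some }l\ ;\qquad \hbox{(c)}\ \ |x|^2\ge\frac{11h}{32}\ . \]
By \eqref{eq:gj}, the minimum of $L$ is $2$. So the basis vectors of $N$ satisfy the conditions for reduction.

If $|x|<|g_j|$, then we are in case (a), or in case (b) with $l<j$. By \eqref{eq:2Z}, $x$ lies in $N+\sum_{l<j}\Z g_l+2L$, and is not primitive modulo the span of the vectors preceding $g_j$. So $g_j$ satisfies the condition too. The last vector does so by definition.
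\end{proof}

The last vector projects to a point of $\xi+Y$ in $\R^{m+1}$, so its length is at least $c_0m$. Therefore $\alpha_k\ge c_0^2m^2/4\gg k^2$. This completes the proof of theorem \ref{thm:lengths}.

\begin{rem}
We have made no attempt to optimise the constants, and we do not know the least $k\ge8$ for which $\alpha_k>k/4$.
\end{rem}

\section{The fundamental inequality}\label{sect:fundamental}

\subsection{The canonical filtration}
For a non-zero lattice $N$ of rank $d$, put $\sigma(N)=(\det N)^{1/d}$. It is \emph{semistable} if $\sigma(N')\ge\sigma(N)$ for all non-zero sublattices $N'$. We require the following two results.
\begin{enumerate}
\item (Stuhler \cite{Stuhler}, Grayson \cite{Grayson}). Every lattice has a filtration $0=\Lambda_0\subset\cdots\subset\Lambda_t=L$ by primitive sublattices, such that the quotients $\Lambda_b/\Lambda_{b-1}$ are semistable and $\sigma(\Lambda_b/\Lambda_{b-1})$ increases with $b$.
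\item (Regev and Stephens-Davidowitz \cite{RS}). A semistable lattice $N$ of rank $d$ satisfies $\mu(N)=O\big(\sqrt d\,\log(2d)\big)\,\sigma(N)$.
\end{enumerate}
For $1\le j\le n$, let $\Lambda(j)=\Lambda_b$ be the first term of the filtration of rank at least $j$, and put $\sigma_j=\sigma(\Lambda_b/\Lambda_{b-1})$. Then $\sigma_1\le\cdots\le\sigma_n$ and $\sigma_1\cdots\sigma_n=\det L$. By (2) and \eqref{eq:mu},
\begin{equation}\label{eq:muHN}
\mu(\Lambda(j))\ =\ O\big(\sqrt n\,\log(2n)\big)\,\sigma_j\ .
\end{equation}

\subsection{Proof of the upper bound in theorem \ref{thm:fundamental}}
Let $n$ be large, and set
\[ s=\big\lceil\sqrt{\log n}\,\big\rceil\ ,\qquad T=\big\lceil(4n^2)^{1/s}\big\rceil\ ,\qquad r=2s-1\ . \]
Then $\log T=O(\sqrt{\log n})$, and the integer $J$ of corollary \ref{cor:covering} is $O(\log n)$. Apply that corollary to $\Lambda(i+r)$, and the last part of lemma \ref{lem:carry} to $\Lambda(j)$. By \eqref{eq:muHN}, there is a number $K=\exp O(\sqrt{\log n})$, depending only on $n$, such that
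\begin{equation}\label{eq:shift}
a_i^2\le Kn\,\sigma_{i+r}^2\quad(1\le i\le n-r)\ ,\qquad\qquad \lambda_j^2\le Kn\,\sigma_j^2\quad(1\le j\le n)\ .
\end{equation}
It remains to remove the shift in the index, which matters where the $\sigma_j$ increase quickly. Put
\[ d_i=\frac{\sigma_1^2+\cdots+\sigma_i^2}{\sigma_i^2}\ ,\qquad\hbox{and}\qquad q_i=\frac{\sigma_{i+r}^2}{\sigma_i^2}\quad\hbox{for } i\le n-r\ . \]
Note that $1\le d_i\le i$. Lemma \ref{lem:classical} (ii) and \eqref{eq:shift} give, for every $i\le n$,
\[ a_i^2\ \le\ (5/4)^r\big(\lambda_i^2+S_{i-r}\big)\ \le\ K'n\,\sigma_i^2\,d_i\ ,\qquad\hbox{where } K'=2(5/4)^rK\ . \]
For $i\le n-r$ we use the better of this bound and \eqref{eq:shift}. Multiplying over all $i$, we find
\begin{equation}\label{eq:product}
\frac{a_1^2\cdots a_n^2}{(\det L)^2}\ \le\ (K'n)^n\prod_{i\le n-r}\min(q_i,d_i)\prod_{i>n-r}d_i\ .
\end{equation}
Since the $\sigma_j$ are non-decreasing, $d_{i+r}\le d_i/q_i+r$. Consequently
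\[ \min(q_i,d_i)\ \le\ (r+1)\,\frac{d_i}{d_{i+r}}\ . \]
The products in \eqref{eq:product} now telescope, and together they are at most $(r+1)^nd_1\cdots d_r\le(r+1)^{2n}$. We conclude that
\[ \Delta_n\ \le\ \big(K'(r+1)^2\,n\big)^n\ =\ n^n\exp O\big(n\sqrt{\log n}\,\big)\ . \]

\section{The reduction domain}\label{sect:domain}

\subsection{Two reduced bases of the same lattice}
Cramer's rule bounds the coordinates of one reduced basis in another, but the bound involves the ratios $a_k/a_i$, which may be arbitrarily large. Where there is a large gap the two bases span the same sublattice, and we can close the gap by rescaling orthogonally to it. This rescaling is the geodesic action of Borel and Serre \cite{BS}.

\begin{prop}\label{prop:entries}
For all $n\ge2$, one has $H_n\le3\cdot5^n\sqrt{\Delta_n}$.
\end{prop}

\begin{proof}
Let $e_1,\ldots,e_n$ and $e'_1,\ldots,e'_n$ be reduced bases of $L$, and use primes for the quantities attached to the second. Put $\tau_j^2=S_j+S'_j$. Call $1\le j<n$ a \emph{gap} if $\tau_{j+1}>3\tau_j$. We claim that
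\begin{equation}\label{eq:gap}
L_j=L'_j\qquad\hbox{and}\qquad \min(a_{j+1},a'_{j+1})^2\ge\tfrac5{12}\,\tau_{j+1}^2\qquad\hbox{if $j$ is a gap.}
\end{equation}
By symmetry, suppose that $a_{j+1}\ge a'_{j+1}$. By lemma \ref{lem:classical} (i), every $u\in L\setminus L_j$ satisfies
\[ |u|^2\ \ge\ a_{j+1}^2-\tfrac14\tau_j^2\ \ge\ \tfrac12\tau_{j+1}^2-\tfrac34\tau_j^2\ \ge\ \tfrac5{12}\tau_{j+1}^2\ >\ \tau_j^2\ . \]
Thus $e'_1,\ldots,e'_j$ lie in $L_j$. Since $L_j$ and $L'_j$ are primitive of the same rank, they are equal. Taking $u=e'_{j+1}$ proves the rest of \eqref{eq:gap}.

Define weights by $w_1=1$ and $w_{j+1}=w_j\min(1,3\tau_j/\tau_{j+1})$. They are non-increasing, and change only at gaps. The sequence $w_j\tau_j$ is non-decreasing. It is multiplied by at most $3$ at each step, and by exactly $3$ at a gap. Let $v_1,\ldots,v_n$ be the coordinates of a vector $v$ in the orthonormal basis obtained from $e_1,\ldots,e_n$ by the Gram--Schmidt process, and set
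\[ \|v\|^2=\sum_jw_j^2v_j^2\ . \]
For this norm, $L$ has covolume $w_1\cdots w_n\det L$.

Let $v$ be $e_k$ or $e'_k$, and let $j<k$ be a gap. By \eqref{eq:gap}, $v$ is a shortest vector in $v+L_j$. So $v_1^2+\cdots+v_j^2\le\mu(L_j)^2\le\tau_j^2/4$. Summation by parts gives
\[ \|v\|^2\ \le\ w_k^2|v|^2+\sum_{j<k}(w_j^2-w_{j+1}^2)(v_1^2+\cdots+v_j^2)\ \le\ w_k^2|v|^2+\frac14\sum_{\hbox{\scriptsize gaps } j<k}(w_j\tau_j)^2\ . \]
If there is a gap below $k$, let $l$ be the last one. Then $w_l\tau_l=w_k\tau_{l+1}/3$. The final term is dominated by a geometric series, and is at most
\[ \tfrac14\cdot\tfrac98\,(w_l\tau_l)^2\ =\ \tfrac1{32}\,w_k^2\tau_{l+1}^2\ \le\ w_k^2|v|^2\ , \]
by \eqref{eq:gap}. In all cases, $\|v\|\le\sqrt2\,w_k|v|$.

Write $e'_k=\sum_iU_{ik}e_i$. Cramer's rule, and Hadamard's inequality for the new norm, imply that
\[ |U_{ik}|\ \le\ \frac{\|e'_k\|\prod_{j\ne i}\|e_j\|}{w_1\cdots w_n\det L}\ \le\ 2^{n/2}\sqrt{\Delta_n}\ \frac{w_ka'_k}{w_ia_i}\ . \]
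Finally, $w_ka'_k\le w_k\tau_k\le3^nw_i\tau_i$, and $\tau_i^2\le8\,(5/4)^na_i^2$ by lemma \ref{lem:classical} (iii). The result follows since $\sqrt8<3$ and $3\sqrt{5/2}<5$.
\end{proof}

\subsection{The upper bounds in theorem \ref{thm:domain}}
The upper bound for $H_n$ follows from proposition \ref{prop:entries} and \S\ref{sect:fundamental}. The one for $F_n$ is then a consequence of the next lemma.

\begin{lem}
For all $n\ge2$, one has $F_n\le n(2H_n+1)^n$.
\end{lem}

\begin{proof}
On $\MM_n$ we have $Q_{11}^n\le\Delta_n\det Q$, and $2|Q_{1j}|\le Q_{11}$ for $j>1$. So the first row of any singular form in $\MM_n$ vanishes, which is a condition of codimension $n\ge2$. Every facet therefore contains a positive definite form.

A facet is defined by an equation $Q(x)=Q_{kk}$, with $\gcd(x_k,\ldots,x_n)=1$. Take a positive definite form on it, and view it as the Gram matrix of a reduced basis. Then $\sum x_ie_i$ is a shortest vector which is primitive modulo $L_{k-1}$. Hence $e_1,\ldots,e_{k-1},\sum x_ie_i$ can be continued to a reduced basis, and so $|x_i|\le H_n$ for all $i$.
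\end{proof}

\subsection{Construction of facets}
The three remaining lower bounds come from a single family of lattices. We average over cyclic extensions of $\Z^n$, as in the usual proof of the Minkowski--Hlawka theorem \cite{Rogers}.

Let $n$ be large and $d=n-1$. By Bertrand's postulate there is a prime $q$ with
\[ \tfrac18\ \le\ q\,2^d\kappa_d\ \le\ \tfrac14\ ,\qquad\hbox{and hence}\qquad \log q=\tfrac12\,n\log n+O(n)\ . \]
Let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard basis of $\R^n$. For $b\in\Z^d$ with all $|b_i|<q/2$, let $L_b\supset\Z^n$ be the lattice with basis
\[ e_1=\varepsilon_1\ ,\ \ldots\ ,\ e_d=\varepsilon_d\ ,\qquad e_n=\frac1q\,(b_1,\ldots,b_d,1)\ . \]
In this basis, $\varepsilon_n$ has coordinates $x_b=(-b_1,\ldots,-b_d,q)$. Call $b$ \emph{good} if $b_d\ne0$ and every vector of $L_b\setminus\Z^n$ has length greater than $1$.

\begin{lem}\label{lem:good}
At least $q^d/2$ of the vectors $b$ are good.
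\end{lem}

\begin{proof}
The ball of radius $q$ in $\R^d$ contains at most $\kappa_d(q+\frac12\sqrt d)^d\le\kappa_d(2q)^d$ integer points. For uniform $b$ and fixed $1\le j<q$, the vector $jb$ is uniform modulo $q$. So $je_n+\Z^n$ contains a vector of length at most $1$ with probability at most $2^d\kappa_d$. The probability that $b$ is not good is at most $q\,2^d\kappa_d+1/q\le1/2$.
\end{proof}

\begin{prop}\label{prop:facets}
Let $b$ be good. Then $e_1,\ldots,e_n$ is a reduced basis of $L_b$, and the equation $Q(x_b)=Q_{dd}$ defines a facet of $\MM_n$. Distinct good vectors give distinct facets.
\end{prop}

\begin{proof}
Since $\gcd(b_d,q)=1$, the inequality $Q(x_b)\ge Q_{dd}$ is one of the conditions \eqref{eq:reduced}. For small $\eta>0$, change the metric so that the $\varepsilon_i$ remain orthogonal, with $|\varepsilon_i|^2=1-(d-i)\eta$ for $i\le d$, and $|\varepsilon_n|=1$. Then
\[ |e_1|<\cdots<|e_d|=|\varepsilon_n|=1\ , \]
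and all non-zero vectors of $L_b$ other than the $\pm\varepsilon_i$ still have length greater than $1$. Let $Q^\eta$ be the Gram matrix of $e_1,\ldots,e_n$ for this metric.

Discard from \eqref{eq:reduced} the trivial conditions, in which $x$ represents $\pm e_k$. For $k\le d$, the form $Q^\eta$ satisfies all the others strictly, except that equality holds when $k=d$ and $x=\pm x_b$. For $k=n$ they all hold strictly, since $|b_i/q|<1/2$ implies that $e_n$ is the unique shortest vector in $e_n+\Z^d$. Thus $Q^\eta$ is reduced, and letting $\eta\to0$ proves the first assertion. Moreover $Q^\eta$ lies on the boundary of the polyhedral cone $\MM_n$, and on just one of the hyperplanes defined by \eqref{eq:reduced}. This hyperplane therefore supports a facet.

In the linear form $Q(x_b)-Q_{dd}$, the coefficient of $Q_{nn}$ is $q^2$, and that of $Q_{in}$ is $-2qb_i$ for $i\le d$. So the facet determines $b$.
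\end{proof}

Lemma \ref{lem:good} and proposition \ref{prop:facets} give $F_n\ge q^{n-1}/2$. For good $b$, we have $\det L_b=1/q$ and $|e_i|\ge1$ for all $i$, so $\Delta_n\ge q^2$. Finally, $e_1,\ldots,e_{d-1},\varepsilon_n$ can be continued to a second reduced basis of $L_b$, so $H_n\ge q$. Since $\log q=\frac12n\log n+O(n)$, this completes the proofs of theorems \ref{thm:fundamental} and \ref{thm:domain}.

\begin{rem}
The error term $O(n\sqrt{\log n})$ arises only in \S\ref{sect:fundamental}. We do not know whether $\Delta_n^{1/n}=O(n)$. If so, the lower bounds in theorems \ref{thm:fundamental} and \ref{thm:domain} would be sharp up to the implied constants.
\end{rem}

\end{document}
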